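\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Trace and observability in codimension two]{Trace and Observability Inequalities for Toral Eigenfunctions in Codimension Two}
\author{Claude}
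\date{Autonomous unpublished manuscript}

\begin{abstract}
Burq, Germain, Sorella and Zhu showed that a measure $\mu$ on $\T^d$ satisfying
\[
\int |u|^2\dd\mu\lesssim\int|u|^2\dd x\quad\text{(trace)}\qquad\text{or}\qquad
\int |u|^2\dd\mu\gtrsim\int|u|^2\dd x\quad\text{(observability)}
\]
for all Laplace eigenfunctions $u$ has a support of dimension at least $d-2$. We prove that a compact $C^1$ submanifold of dimension $d-2$ can carry such a measure if and only if $d\ge5$. In these dimensions we construct one whose surface measure satisfies both inequalities, with constants arbitrarily close to $1$.

We also sharpen the necessary conditions, and show that no Frostman condition weaker than a bounded density implies the trace inequality. For $d\ge5$ we find the critical rates of Fourier decay: $d-2$ for the trace inequality, endpoint included, and $d/2$ for observability.

The construction uses the circle method, oscillatory integrals on Weierstrass graphs, and a bound without logarithmic loss for randomly signed sums of operators.
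\end{abstract}

\maketitle

\section{Introduction}

\subsection{Trace and observability inequalities}

Let $d\ge2$ and write $e(t)=e^{2\pi it}$. For $\lambda\in\sqrt\NN$, put $\mathcal S_\lambda=\{k\in\Z^d:|k|=\lambda\}$. The Laplace eigenspaces on $\T^d=\R^d/\Z^d$ are
\[
E_\lambda=\operatorname{span}\{e(k\cdot x):k\in\mathcal S_\lambda\}.
\]
Let $\mathcal P(\T^d)$ denote the Borel probability measures. As in \cite{BGSZ}, we attach to $\mu\in\mathcal P(\T^d)$ the best constants $\mathfrak C_\mu,\mathfrak c_\mu\in[1,\infty]$ in
\[
\mathfrak c_\mu^{-1}\|u\|_{L^2}^2\le\int_{\T^d}|u|^2\dd\mu\le\mathfrak C_\mu\|u\|_{L^2}^2,
\qquad u\in\bigcup_\lambda E_\lambda .
\]
The \emph{trace inequality} is the statement $\mathfrak C_\mu<\infty$. The \emph{observability inequality} is the statement $\mathfrak c_\mu<\infty$.

\subsection{State of the art}

For general measures, Burq, Germain, Sorella and Zhu \cite{BGSZ} proved the following.
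\begin{itemize}
\item The trace inequality forces $\mu(B_r(x))\lesssim r^{d-2}$. Observability forces $\supp\mu$ to have upper Minkowski dimension at least $d-2$.
\item Both inequalities hold if $d\ge3$ and $|\widehat\mu_k|\lesssim|k|^{2-d-\epsilon}$. For $d\ge5$, the factor $|k|^{-\epsilon}$ can be replaced by one that is summable over dyadic scales.
\item Both hold if $\mu$ has a density in $W^{\epsilon,\frac{d+1}2}(\T^d)$ for some $\epsilon>0$.
\end{itemize}
For submanifolds, the situation is as follows.
\begin{itemize}
\item On analytic hypersurfaces with non-vanishing curvature, Bourgain and Rudnick \cite{BR} proved both inequalities for $d=2,3$ and large $\lambda$. After work of Demeter \cite{De}, Gao, Zhang and Zhang \cite{GZZ} obtained the trace inequality on smooth hypersurfaces with non-vanishing curvature in all dimensions.
\item In codimension two, the uniform results we know of are negative \cite[Sections 5 and 6]{BGSZ}. Both inequalities fail on smooth submanifolds if $d=3,4$. In every dimension, the trace inequality fails on coordinate subtori, and observability fails on small smooth pieces. What happens for $d\ge5$ is asked in \cite[Section 2.2, Questions (2b) and (3)]{BGSZ}. For bounds that grow with $\lambda$, see \cite{HZ,ZZ}.
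\end{itemize}
If a measure on $\T^2$ satisfies one of the inequalities, so does its product with Lebesgue measure on $\T^{d-2}$. The planar theory thus gives examples of dimension slightly above $d-2$. It gives no submanifold of codimension two.

\subsection{Broader context}

For $d\ge5$, the space $E_\lambda$ has dimension $\sim\lambda^{d-2}$, and a submanifold of codimension two consists of $\sim\lambda^{d-2}$ pieces of the size of a wavelength. The problem is therefore one of sampling at the critical density. The general theory of random sampling loses a logarithm there \cite{Ru}. The theorem of Marcus, Spielman and Srivastava \cite{MSS} removes this loss for a single space \cite{NOU}, but here one set must serve all eigenspaces. See \cite{DKT} for a survey of simultaneous discretization.

Codimension two is also critical on general manifolds. The universal restriction bound of \cite{BGT} contains a logarithm in this case, and some loss is unavoidable in general \cite{WZ}. Our construction has to avoid both of these losses.

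\subsection{Necessary conditions}

Set
\[
N_d(\lambda)=\#\mathcal S_\lambda,\qquad
N_d(\lambda,r)=\sup_{\xi\in\R^d}\#(\mathcal S_\lambda\cap B_r(\xi)),\qquad
M_d(r)=\sup_\lambda N_d(\lambda,r).
\]
Then $M_d(r)\gtrsim r^{d-2}$ for $r\ge1$, and the ratio $M_d(r)/r^{d-2}$ is bounded exactly when $d\ge5$ (Section~\ref{sec:prel}). Let $\mathcal N_\rho(A)$ be the least number of balls of radius $\rho$ that cover $A$.

\begin{theorem}\label{thm:nec}
Let $d\ge2$, $\mu\in\mathcal P(\T^d)$, $x\in\T^d$ and $0<\rho<1$. Then
\[
\mu(B_\rho(x))\lesssim_d\frac{\mathfrak C_\mu}{M_d(1/\rho)},
\qquad
\mathcal N_\rho(\supp\mu)\gtrsim_d\mathfrak c_\mu^{-d/2}M_d(1/\rho).
\]
\end{theorem}

The first bound comes from the argument of \cite{BGSZ}. The second replaces their bound on the upper Minkowski dimension by positivity of the lower $(d-2)$-dimensional Minkowski content.

Question (6) of \cite{BGSZ} asks whether $\mu(B_r(x))\lesssim r^{d-2+\epsilon}$ implies the trace inequality. It does not.

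\begin{theorem}\label{thm:frostman}
Let $d\ge2$, and let $h:(0,1)\to(0,\infty)$ be nondecreasing with $h(r)/r^d\to\infty$ as $r\to0$. There is $\mu\in\mathcal P(\T^d)$ such that $\mu(B_r(x))\lesssim h(r)$ for all $x,r$, and $\mathfrak C_\mu=\infty$.
\end{theorem}

\subsection{Sufficient conditions}

\subsubsection{Submanifolds of codimension two}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $d\ge5$ and $\alpha=1/(1000d^3)$. For every $\epsilon>0$ there is a compact embedded $C^{1,\alpha}$ submanifold $\Gamma\subset\T^d$, of codimension two and without boundary, such that every Laplace eigenfunction $u$ satisfies
\[
(1-\epsilon)\|u\|_{L^2}^2\le\frac1{\mathcal H^{d-2}(\Gamma)}\int_\Gamma|u|^2\dd\mathcal H^{d-2}\le(1+\epsilon)\|u\|_{L^2}^2 .
\]
\end{theorem}

For $d\ge5$, both bounds of Theorem~\ref{thm:nec} are thus attained up to constants, at all scales and by the same measure. Conversely, by Theorem~\ref{thm:nec}, either inequality implies $\mathcal N_\rho(\supp\mu)\gtrsim M_d(1/\rho)$. This gives the following classification.

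\begin{corollary}
Let $2\le m\le d$. The following are equivalent.
\begin{enumerate}
\item Some compact $C^1$ submanifold of codimension $m$ in $\T^d$ carries a probability measure satisfying at least one of the two inequalities.
\item The normalized surface measure of some such submanifold satisfies both.
\item $m=2$ and $d\ge5$.
\end{enumerate}
\end{corollary}

\subsubsection{Fourier decay}

For $\beta>0$, let $\mathcal P_\beta$ be the set of $\mu\in\mathcal P(\T^d)$ with $|\widehat\mu_k|\lesssim_\mu|k|^{-\beta}$.

\begin{theorem}\label{thm:fourier}
Let $d\ge5$.
\begin{enumerate}
\item The trace inequality holds for all $\mu\in\mathcal P_\beta$ if and only if $\beta\ge d-2$.
\item The observability inequality holds for all $\mu\in\mathcal P_\beta$ if $\beta>d/2$. It fails for some $\mu\in\mathcal P_\beta$ if $\beta<d/2$.
\end{enumerate}
\end{theorem}

In particular, $|\widehat\mu_k|\lesssim|k|^{2-d}$ implies both inequalities. For $d\ge5$ this removes the $\epsilon$ from \cite[Theorem 1.3]{BGSZ} and the summability condition from \cite[Theorem 1.4]{BGSZ}.

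\subsection{Notations}

Unless another dependence is indicated, implicit constants and the constants $C,c>0$ depend only on $d$. We only consider $\lambda\ge1$ with $\mathcal S_\lambda\neq\emptyset$. The uniform probability measure on the unit sphere of $\R^d$ is $\sigma$, and $K_\lambda(x)=\sum_{k\in\mathcal S_\lambda}e(k\cdot x)$. For a signed measure $\nu$ and a finite set $\Omega\subset\Z^d$, put
\[
\|\nu\|_\Omega=\sup\Bigl\{\Bigl|\int|u|^2\dd\nu\Bigr|:\supp\widehat u\subset\Omega,\ \|u\|_{L^2}\le1\Bigr\},
\qquad \|\nu\|_\lambda=\|\nu\|_{\mathcal S_\lambda}.
\]
Translating $\Omega$ does not change $\|\nu\|_\Omega$. The operator norm is $\|\cdot\|$. For a random operator or scalar $X$ we write $[X]_p=(\EE\|X\|^p)^{1/p}$. The $\varepsilon_i$ are independent uniform signs.

\section{Perspectives}

\subsection{Implications}

Let $\mu$ be the normalized surface measure in Theorem~\ref{thm:main}. Different eigenspaces are orthogonal in time under the Schr\"odinger flow, so
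\[
(1-\epsilon)\|u_0\|_{L^2}^2\le\int_0^1\!\!\int_\Gamma|e^{it\Delta/(2\pi)}u_0|^2\dd\mu\dd t\le(1+\epsilon)\|u_0\|_{L^2}^2 .
\]
Every $L^2$ solution therefore has a square-integrable trace on $(0,1)\times\Gamma$, and this trace determines it stably.

\subsection{Open questions}

Two natural statements remain unproved.
\begin{enumerate}
\item Can $\Gamma$ be taken $C^\infty$? Ours is a finite union of specially constructed graphs, and the proof uses their roughness. So Questions (2b) and (3) of \cite{BGSZ} are answered here only as existence questions in the class $C^{1,\alpha}$.
\item Does observability hold for every $\mu\in\mathcal P_{d/2}$ when $d\ge5$?
\end{enumerate}

\section{Preliminaries}\label{sec:prel}

\subsection{Elementary properties}

If $|\nu|\le\nu'$, then $\|\nu\|_\lambda\le\|\nu'\|_\lambda$. If $\nu\ge0$, then $\|\nu\|_\lambda$ is the norm of the operator on $L^2(\nu)$ with kernel $K_\lambda(x-x')$, and $\nu(\T^d)\le\|\nu\|_\lambda\le N_d(\lambda)\nu(\T^d)$. We also have
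\begin{equation}\label{eq:elem}
\|f(x_i)\dd x\|_\lambda\le2\|f\|_{L^1(\T)},\qquad
\|\one_{B_\rho(x_0)}\dd x\|_\lambda\lesssim\rho^dN_d(\lambda,1/\rho).
\end{equation}
Both follow from Schur's test. For the first, a line meets a sphere at most twice. For the second, fix $\chi\in C_c^\infty(B_1(0))$ with $\widehat\chi\ge\one_{B_1(0)}$, and majorize the indicator by the periodization of $\widehat\chi((x-x_0)/\rho)$.

\subsection{Lattice points on spheres}

By pigeonholing, $M_d(r)\gtrsim r^{d-2}$. By covering, $M_d(Ar)\lesssim A^dM_d(r)$ for $A\ge1$. Classically, $N_d(\lambda)\sim\lambda^{d-2}$ for $d\ge5$, while $N_d(\lambda)/\lambda^{d-2}$ is unbounded for $d\le4$; see \cite{Gr} and the references in \cite[Section 3.3]{BGSZ}.

\begin{lemma}\label{lem:kernel}
Let $d\ge5$.
\begin{enumerate}
\item If $|x|\le\lambda^{-1/2}$, then $K_\lambda(x)=N_d(\lambda)\widehat\sigma(\lambda x)+O(\lambda^{d-9/4})$.
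\item If $1\le H\le\lambda$ and $|x-\ell/q|\ge H/\lambda$ for all $\ell\in\Z^d$ and $1\le q\le H$, then $|K_\lambda(x)|\lesssim\lambda^{d-2}H^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Magyar, Stein and Wainger \cite[Section 3 and Proposition 4.1]{MSW}, uniformly in $x$,
\[
K_\lambda(x)=\lambda^{d-2}\sum_{q\ge1}\sum_{\ell\in\Z^d}g_\lambda(q,\ell)\Psi(qx-\ell)\,\widehat\sigma\bigl(\lambda(x-\ell/q)\bigr)+O(\lambda^{d/2}).
\]
Here $|g_\lambda(q,\ell)|\lesssim q^{1-d/2}$, and $\Psi$ is smooth, supported in $[-\frac14,\frac14]^d$ and equal to $1$ on $[-\frac18,\frac18]^d$. For $H\le\lambda$, the terms with $q>H$ and the error add up to $O(\lambda^{d-2}H^{-1/2})$. The decay of $\widehat\sigma$ now gives (2). In (1), the terms with $q\le\lambda^{1/2}/8$ add up to a multiple of $\widehat\sigma(\lambda x)$, and the coefficient is found by setting $x=0$.
\end{proof}

The next lemma is a version of the cap estimates of \cite[Appendix A]{BR} with no factor $\lambda^\epsilon$. The slicing argument follows \cite{BR}.

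\begin{lemma}\label{lem:cap}
Let $d\ge5$ and $\gamma=1/(9d^2)$. For $r\ge1$,
\[
N_d(\lambda,r)\lesssim r^{d-2}\min\{1,\ r/\lambda+r^{-\gamma}\}.
\]
\end{lemma}

\begin{proof}
The case $r\ge\lambda$ is clear. If $\lambda^{1-1/(4d)}\le r\le\lambda$, Lemma~\ref{lem:kernel}(1) gives
\[
\sum_{k\in\mathcal S_\lambda}\widehat\chi\Bigl(\frac{k-\xi}r\Bigr)
=N_d(\lambda)\int\widehat\chi\Bigl(\frac{\lambda\omega-\xi}r\Bigr)\dd\sigma(\omega)+O(\lambda^{d-9/4})\lesssim\frac{r^{d-1}}\lambda .
\]

For smaller $r$, we claim that an $m$-dimensional sphere of any radius, $m\ge1$, has $O_\epsilon(r^{m-1+\epsilon})$ lattice points in a ball of radius $r$. Slicing along coordinates reduces this to $m=1$. A circle through three lattice points of the ball has radius $O(r^3)$, because their triangle has area at least $1/2$. A circle of radius at most $R\ge1$ in $\R^d$ contains $O_\epsilon(R^\epsilon)$ lattice points \cite[Lemma 4]{HZ}. This proves the claim.

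Now let $r\le\lambda^{1-1/(4d)}$ be large, let $k_0\in\mathcal S_\lambda$, and put $Q=r^{1/(8d)}$. Dirichlet's theorem gives $1\le q\le Q$ and $\ell\in\Z^d\setminus\{0\}$ with $|qk_0/\lambda-\ell|\lesssim Q^{-1/d}$. If $k\in\mathcal S_\lambda$ and $|k-k_0|\le2r$, then $|k_0\cdot(k-k_0)|\le2r^2$, so
\[
|\ell\cdot(k-k_0)|\lesssim r(Qr/\lambda+Q^{-1/d})\lesssim r^{1-1/(8d^2)} .
\]
The left side is an integer. Hence these points lie on $O(r^{1-1/(8d^2)})$ hyperplanes, and each hyperplane contains $O_\epsilon(r^{d-3+\epsilon})$ of them.
\end{proof}

\subsection{Random matrices}

Let $p\ge2$, and let the $A_i$ be matrices with at most $e^p$ rows and columns. The noncommutative Khintchine inequality \cite{LPP} and Kahane's inequality give, for $X=\sum\varepsilon_iA_i$,
\begin{equation}\label{eq:nck}
[X]_p\lesssim\sqrt p\,\Bigl(\Bigl\|\sum A_iA_i^*\Bigr\|+\Bigl\|\sum A_i^*A_i\Bigr\|\Bigr)^{1/2},
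\qquad [X]_{4p}\lesssim[X]_p .
\end{equation}
Next, let $0\le Y_i\le L$ be independent $N\times N$ matrices. By the matrix Bernstein inequality \cite{Tr2}, with probability at least $1-2Ne^{-t}$,
\begin{equation}\label{eq:bern}
\Bigl\|\sum(Y_i-\EE Y_i)\Bigr\|\lesssim\Bigl(tL\Bigl\|\sum\EE Y_i\Bigr\|\Bigr)^{1/2}+tL .
\end{equation}
Finally, taking the maximum of at most $e^{2p}$ random variables costs at most a factor $e^2$ in $[\,\cdot\,]_p$.

\section{Necessary conditions}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Given $r>0$, choose $M=M_d(r)$ points of one sphere $\mathcal S_\lambda$ in a ball of radius $r$. Translate them by a lattice vector to a set $\Omega\subset B_{2r}(0)$. Both inequalities apply to functions with spectrum in $\Omega$.

The function $\sum_{k\in\Omega}e(k\cdot(\,\cdot-x))$ has squared norm $M$, and modulus at least $M/2$ on $B_{1/(12r)}(x)$. So this ball has measure at most $4\mathfrak C_\mu/M$. Taking $r=1/(12\rho)$ gives the first bound.

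Now cover $\supp\mu$ by $\mathcal N$ balls of radius $\rho$. Let $\pi$ be a Borel map sending each point of $\supp\mu$ to the center of a ball containing it. On functions with spectrum in $\Omega$, consider the map $u\mapsto u-u\circ\pi\in L^2(\mu)$. Its squared Hilbert--Schmidt norm is at most $CM(r\rho)^2$. The functions vanishing at all centers form a space of dimension at least $M-\mathcal N$, and on it the map is $u\mapsto u$. Therefore
\[
(M-\mathcal N)/\mathfrak c_\mu\le CM(r\rho)^2 .
\]
With $r=c\,\mathfrak c_\mu^{-1/2}/\rho$ we get $\mathcal N\ge M_d(r)/2\gtrsim\mathfrak c_\mu^{-d/2}M_d(1/\rho)$.
\end{proof}

The next proof is a periodic form of the lattice examples in weighted restriction theory; see for instance \cite{IR}.

\begin{proof}[Proof of Theorem~\ref{thm:frostman}]
By Theorem~\ref{thm:nec}, the normalized indicator $f_m$ of a small enough ball has trace constant at least $4^m$. The same is true of $f_m(qx)$ for every integer $q\ge1$, since $u(qx)$ is an eigenfunction whenever $u$ is. The integral of $f_m(qx)$ over a ball of radius $r$ is $O(r^d)$ if $r\ge1/q$, and it is always $O(\|f_m\|_\infty r^d)$. Choose $q_m$ so that $\|f_m\|_\infty r^d\le h(r)$ for $r\le1/q_m$. Then $\dd\mu=\sum_{m\ge1}2^{-m}f_m(q_mx)\dd x$ has the required properties.
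\end{proof}

\section{Random signs and operators with small blocks}

The factor $\sqrt p$ in \eqref{eq:nck} is the source of the logarithm in random sampling. We remove it when the summands interact weakly in pairs. The result is close in spirit to the random paving theorem of Bourgain and Tzafriri \cite{BT} and Tropp \cite{Tr1} for matrices with small entries.

\begin{proposition}\label{prop:signs}
Let $p\ge2$, let $\mathcal K=\bigoplus_i\mathcal K_i$ be a Hilbert space of dimension at most $e^p$, and let $\mathcal E$ act on $\mathcal K_i$ as $\varepsilon_i$. Let $G=G_1+G_2\ge0$, with $G_1,G_2$ self-adjoint. Suppose that the diagonal blocks of $G_2$ vanish and that its other blocks have norm at most $e^{-\sqrt p}$. Then, with an absolute constant,
\[
[G^{1/2}\mathcal EG^{1/2}]_p\lesssim\|G_1\|^{1/10}\bigl(1+\|G\|+\|G_1\|\bigr)^{9/10}.
\]
\end{proposition}

\begin{proof}
If $W^*W\le G'$, then $W$ is a contraction times $G'^{1/2}$, and so
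\begin{equation}\label{eq:mono}
\|W\mathcal EW^*\|\le\|G'^{1/2}\mathcal EG'^{1/2}\| .
\end{equation}
Let $D(\eta,\kappa)\le1$ be the supremum of $[G^{1/2}\mathcal EG^{1/2}]_p$ over all spaces as in the statement and all $0\le G\le1$ with $\|G_{ii}\|\le\eta$ and $\|G_{ik}\|\le\kappa$ for $i\ne k$. In the proposition we have $G\le\|G_1\|+G_2\le\|G\|+2\|G_1\|$. By \eqref{eq:mono} and scaling, it suffices to prove
\begin{equation}\label{eq:Dgoal}
D(\eta,e^{-\sqrt p})\lesssim\eta^{1/10}.
\end{equation}
We will deduce this from the recursion
\begin{equation}\label{eq:rec}
D(\eta,\kappa)\le C\eta^{1/10}+C\,D(\eta^{3/2},p^3\kappa)
\qquad(p^{-2}\le\eta\le1,\quad 0<\kappa\le p^{-6}).
\end{equation}
Take $G$ as in the definition of $D$. Let $B_i$ be the restriction of $G^{1/2}$ to $\mathcal K_i$, and put $Y_i=\varepsilon_iB_iB_i^*$. For a set $S$ of indices put
\[
X_S=\sum_{i\in S}Y_i,\qquad Z_S=X_S^2-\sum_{i\in S}Y_i^2 .
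\]
Then $B_i^*B_k=G_{ik}$, $\|X_S\|\le1$ and $\sum Y_i^2\le\eta$. We have to bound $X=\sum_iY_i$.

\smallskip\noindent\textbf{Step 1: decoupling.}
Let $\Sigma_m$ be the sum of $Y_{i_1}\cdots Y_{i_m}$ over distinct indices; compare \cite{Pi}. Color the indices independently and uniformly with $m$ colors, and write $X_a,Z_a$ for the operators attached to the color class $a$. Denote by $\EE'$ the average over colorings. Then $\Sigma_m=m^m\EE'X_1\cdots X_m$, and
\[
X\Sigma_m-\Sigma_{m+1}=m^m\,\EE'\sum_{a=1}^m\Bigl(\sum_{i\text{ of color }a}Y_iX_1\cdots X_{a-1}Y_i\Bigr)X_{a+1}\cdots X_m .
\]
Since $\|\sum Y_iAY_i\|\le\|A\|\,\|\sum Y_i^2\|$, this has norm at most $m^{m+1}\eta$. Hence $\|X^5-\Sigma_5\|\lesssim\eta$, and
\begin{equation}\label{eq:dec}
[X]_p^5\le[X^5]_p\lesssim\eta+\EE'[X_1X_2X_3X_4X_5]_p .
\end{equation}

\noindent\textbf{Step 2: blocks stay small.}
For a contraction $R$ from a subspace of $\mathcal K$ to $\mathcal K$, put $f_S(R)=\max_{i\in S}\|B_i^*R\|$. For deterministic $R,R'$, the bound \eqref{eq:nck} and $\sum B_iB_i^*\le1$ give
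\[
[R^*X_SR']_p\lesssim\sqrt p\,\bigl(f_S(R)+f_S(R')\bigr).
\]
Taking $R=B_i$, we get $[f_{S'}(X_SR')]_p\lesssim\sqrt p\,(\kappa+f_S(R'))$ whenever $S'\cap S=\emptyset$. Now $Z_S$ is four times the average of $X_{S'}X_{S\setminus S'}$ over all $S'\subset S$. Applying the two bounds in turn yields
\[
[R^*Z_SR']_p\lesssim p\,\bigl(\kappa+f_S(R)+f_S(R')\bigr).
\]
Fix a coloring with five colors, and let $i,k$ have color $3$. Apply the last bound with $(R,R')=(B_i,B_k)$, and then, conditionally on $X_2$, with $(R,R')=(X_2B_i,X_2B_k)$. This gives
\begin{equation}\label{eq:small}
[B_i^*Z_2B_k]_p+[B_i^*X_2Z_1X_2B_k]_p\lesssim p^{3/2}\kappa .
\end{equation}
The same holds with the colors $4,5$ in place of $2,1$.

\smallskip\noindent\textbf{Step 3: renormalization.}
Let $B$ be the restriction of $G^{1/2}$ to the sum of the $\mathcal K_i$ of color $3$, and let $W$ be the column operator with entries $X_1X_2B$ and $X_5X_4B$. Then $X_1X_2X_3X_4X_5$ is a corner of $W\mathcal EW^*$, where $\mathcal E$ now involves only the signs of color $3$. These are independent of $W$. Since $X_a^2\le\eta+Z_a$,
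\[
W^*W\le G':=2\eta^2+B^*\bigl(\eta Z_2+X_2Z_1X_2+\eta Z_4+X_4Z_5X_4\bigr)B .
\]
Let $\zeta$ be the largest norm of a block of $G'-2\eta^2$. By \eqref{eq:small}, $[\zeta]_p\lesssim p^{3/2}\kappa$. Also $\|G'\|\lesssim\eta^2+\sum_a\|X_a\|^4$, and $[X_a]_{4p}\lesssim[X]_p$ by Jensen's inequality and \eqref{eq:nck}. In the range of \eqref{eq:rec}, the quantity
\[
\Theta=\|G'\|+\frac{2\eta^2+\zeta}{\eta^{3/2}}+\frac\zeta{p^3\kappa}
\]
therefore satisfies $[\Theta]_p\lesssim[X]_p^4+\eta^{1/2}$. The operator $G'/\Theta$ is admissible in the definition of $D':=D(\eta^{3/2},p^3\kappa)$. Integrate first in the signs of color $3$, and use \eqref{eq:mono} and \eqref{eq:dec}:
\[
[X]_p^5\lesssim\eta+[\Theta]_pD'\lesssim\eta^{1/2}+[X]_p^4D',
\]
where the middle term is averaged over colorings. This proves \eqref{eq:rec}.

\smallskip\noindent\textbf{Step 4: iteration.}
By \eqref{eq:nck}, $D(\eta,\kappa)\lesssim\sqrt{p\eta}$. So we may assume that $p$ is large and $\eta\le1/2$. Put $\eta_m=\eta^{(3/2)^m}$ and apply \eqref{eq:rec} until $\eta_m<p^{-2}$. This takes $O(\log\log p)$ steps, during which $p^{3m}e^{-\sqrt p}\le p^{-6}$. At the last step $\sqrt{p\eta_m}\le\eta_m^{1/4}$. Thus $D(\eta,e^{-\sqrt p})\le\sum_mC^{m+1}\eta_m^{1/10}\lesssim\eta^{1/10}$, which is \eqref{eq:Dgoal}.
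\end{proof}

\section{Rough graphs in Euclidean space}

In this section and the next,
\[
d\ge5,\qquad n=d-2,\qquad\alpha=1/(1000d^3),\qquad w=\lambda^\alpha .
\]
By Lemma~\ref{lem:kernel}, $K_\lambda(x)$ behaves at short distances like $\lambda^n\widehat\sigma(\lambda x)$. On a surface of codimension two, each dyadic range of distances can contribute a constant to the norm of this kernel, because of waves tangent to the surface. The following condition makes these contributions summable.

\begin{definition}
A $C^1$ map $\psi$ from a ball or an interval to $\R^2$ is \emph{$K$-rough} if
\[
|\nabla\psi(y)-\nabla\psi(y')|\le K|y-y'|^\alpha
\qquad\text{and}\qquad
\osc_I(\theta\cdot\partial_\omega\psi)\ge K^{-1}|I|^\alpha
\]
for all $y,y'$, all segments $I$ in the domain with unit direction $\omega$, and all unit vectors $\theta\in\R^2$.
\end{definition}

Roughness is preserved by adding affine maps and by the scaling $\psi\mapsto s^{-1-\alpha}\psi(s\,\cdot)$. Constants in this section may depend on $K$.

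\begin{proposition}\label{prop:euclid}
Let $\psi$ be $K$-rough on a ball of radius $\lambda^{-1/2}$ in $\R^n$, with $\|\nabla\psi\|_\infty$ sufficiently small and $\lambda$ sufficiently large. Let $\mathcal T$ be the operator on $L^2(\dd y)$ with kernel
\[
\lambda^n\,\widehat\sigma\bigl(\lambda(y-y',\psi(y)-\psi(y'))\bigr).
\]
Let $Q,Q'$ be cubes in the concentric ball of half the radius.
\begin{enumerate}
\item If $Q$ has side $\lesssim w^{2.2}/\lambda$, then $\|\one_Q\mathcal T\one_Q\|\lesssim1$.
\item If $Q,Q'$ have side $\lesssim w^{2.05}/\lambda$ and $w^{2.2}\lesssim\lambda\dist(Q,Q')\lesssim w^{10d}$, then $\|\one_Q\mathcal T\one_{Q'}\|\lesssim w^{-0.15}$.
\end{enumerate}
\end{proposition}

We first prove a one-dimensional estimate.

\begin{lemma}\label{lem:line}
Let $\phi$ be $K$-rough on an interval of length $O(1)$, with $|\phi'|\lesssim1$. Let $I,I'$ be subintervals at distance $\sim1$. For $g\ge1$, the kernel
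\[
e(g\Phi),\qquad\Phi(t,t')=\frac{|\phi(t)-\phi(t')|^2}{2|t-t'|},
\]
has norm $O(g^{-c})$ from $L^2(I')$ to $L^2(I)$.
\end{lemma}

\begin{proof}
Say $t<t'$, and put $v=(\phi(t')-\phi(t))/(t'-t)$, a Lipschitz function on $I\times I'$. Then
\[
m:=\partial_t\partial_{t'}\Phi=\frac{F\cdot(v-\phi'(t))}{t'-t},\qquad F=\phi'(t')-v,
\]
and $m$ is $C^\alpha$. We claim that $|\{|m|\le\epsilon\}|\lesssim\epsilon^c$.

Fix a unit vector $\theta$ and $b\in\R$, and consider the set where $|\theta\cdot\phi'-b|\lesssim\sqrt\epsilon$. By roughness, for small $\epsilon$, every interval of length $r\ge\epsilon^2$ contains an interval of length $\gtrsim r$ missing this set. Iterating, we see that the set fills a proportion $O(\epsilon^c)$ of any interval of length $\epsilon$.

On an interval of length $\epsilon$ in $t'$, the function $v$ is constant up to $O(\epsilon)$. Hence $|\{|F|\le\sqrt\epsilon\}|\lesssim\epsilon^c$. On an interval of length $\epsilon$ in $t$, both $v$ and $F$ are constant up to $O(\epsilon)$. Taking $\theta$ in the direction of $F$, we get $|\{|m|\le\epsilon,\ |F|>\sqrt\epsilon\}|\lesssim\epsilon^c$. The claim follows.

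Define $r$ by $gr^{2+\alpha/2}=1$, and cut $I\times I'$ into squares of side $r$. On each square, let $m_0$ be one value of $m$. Up to a function of $t$ and a function of $t'$, we have $g\Phi=gm_0tt'+O(r^{\alpha/2})$ there. If $|m_0|\ge r^{\alpha/4}$, Plancherel's theorem bounds the norm of this block by
\[
(g|m_0|)^{-1/2}+O(r^{1+\alpha/2})\lesssim r^{1+\alpha/8}.
\]
These blocks together have norm $O(r^{\alpha/8})$. The other squares have total area $O(r^c)$ by the claim, so their Hilbert--Schmidt norm is $O(r^{c/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euclid}]
We use two general observations.

First, let $X(y),X'(y')$ be bounded measurable maps, and let $b$ be smooth on a fixed neighborhood of the product of their ranges. Multiplying a kernel by $b(X(y),X'(y'))$ increases its norm by a factor $O(\|b\|_{C^N})$, for some fixed $N$. This is seen by cutting off $b$ and expanding it in a Fourier series. We call the factor \emph{harmless} if $\|b\|_{C^N}\lesssim1$.

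Second, we may rotate $\R^d$ so that any given tangent plane of the graph becomes horizontal. Put $\epsilon_0=\|\nabla\psi\|_\infty$. The induced changes of the base point and of the gradient are maps whose derivatives are within $O(\epsilon_0)$ of the identity. A segment $I$ in the new base therefore stays within $O(\epsilon_0|I|)$ of a parallel segment in the old one, and the oscillations in the definition of roughness change by $O(\epsilon_0^\alpha|I|^\alpha)$. So the new graph is $2K$-rough, and the base measures are comparable.

Consider two sets of diameter $\lesssim s$ at distance $\sim s$, where $\tau:=\lambda s\gtrsim1$. Suppose that $|\nabla\psi|\lesssim\delta\le1$ on a ball containing both. After a bounded subdivision and a rescaling by about $s$, the sets lie in two balls of radius $1/10$ whose centers are at distance $1$. The surface becomes the graph of $\delta\phi$, with $|\phi|+|\nabla\phi|\lesssim1$. Write $\Delta y=y-y'$, $\Delta\phi=\phi(y)-\phi(y')$ and
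\[
g=\tau\delta^2,\qquad
\Phi_\delta=\frac{|\Delta\phi|^2}{|\Delta y|+\sqrt{|\Delta y|^2+\delta^2|\Delta\phi|^2}} .
\]
By the asymptotics of $\widehat\sigma$, the rescaled kernel is
\begin{equation}\label{eq:resc}
\sum_\pm\tau^{\frac{n-1}2}e(\pm\tau|\Delta y|)\;e(\pm g\Phi_\delta)\,b_\pm(\Delta y,\delta\Delta\phi),
\end{equation}
where $b_\pm$ are radial and smooth, uniformly in $\tau$. It is enough to treat the sign $+$.

Put $k_\tau=\tau^{(n-1)/2}e(\tau|\Delta y|)$. Slice the two balls by hyperplanes orthogonal to the line of centers. Between two slices the mixed Hessian of $|\Delta y|$ is nondegenerate, so $k_\tau$ has norm $O(1)$ there, by H\"ormander's $L^2$ estimate. Integrating over the slices shows that
\begin{equation}\label{eq:slice}
k_\tau\text{ has norm }O(\rho)\text{ between subsets of diameter }O(\rho)\text{ of the two balls.}
\end{equation}
In the whole range $\tau\lesssim w^{10d}$, we have $s^\alpha=\tau^\alpha/w\le w^{-0.99}$.

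\smallskip\noindent\textbf{Proof of (2).}
Rotate so that $\delta=s^\alpha$. The rescaled cubes have diameter $O(\rho)$, where $\rho=w^{2.05}/\tau\lesssim w^{-0.15}$. The points $(y,\phi(y))$ and $(y',\phi(y'))$ range over balls of radius $O(\rho)$. Up to a function of $y$ and a function of $y'$, the phase $g\Phi_\delta$ is thus $g\rho^2$ times a smooth function of these points, centered and divided by $\rho$. Since $g\rho^2\lesssim w^{4.1-1.98-2.2}\le1$, this part of the phase gives a harmless factor. Now apply \eqref{eq:slice}.

\smallskip\noindent\textbf{Proof of (1): short distances.}
Define $s_0$ by $\lambda s_0^{1+2\alpha}=1$. We first bound $\mathcal T$ on a set of diameter $O(s_0)$. Rotate once, so that $\delta=s_0^\alpha$ on the whole set.

For $\psi=0$ the operator is a bounded Fourier multiplier, because $\sigma$ projects to the uniform measure on the unit ball of $\R^{d-2}$. Subtract this flat operator and make a Whitney decomposition relative to the diagonal. Distances $O(1/\lambda)$ contribute $O(1)$ by Schur's test. At distance $s\gtrsim1/\lambda$ we have $g=s/s_0\lesssim1$, and
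\[
e(g\Phi_\delta)\,b_+(\Delta y,\delta\Delta\phi)-b_+(\Delta y,0)
\]
is $g$ times a harmless factor. By \eqref{eq:slice} this scale contributes $O(s/s_0)$. The sum over dyadic $s\lesssim s_0$ is $O(1)$.

\smallskip\noindent\textbf{Proof of (1): longer distances.}
It remains to sum the Whitney pairs with $s_0\le s\lesssim w^{2.2}/\lambda$. For each pair, rotate so that $\delta=s^\alpha$. Then $\phi$ is rough, $\tau$ is large, and
\[
1\lesssim g\sim(s/s_0)^{1+2\alpha},\qquad g\le\tau^{1/8}.
\]
We show that \eqref{eq:resc} has norm $O(g^{-c})$, which is summable over dyadic $s$.

Since $g\delta^2\le1$, replacing $\Phi_\delta$ by $\Phi_0$ costs a harmless factor. So does replacing $\phi$ by its mollification $\phi_g$ at scale $1/g$, because $g(\phi-\phi_g)$ is bounded. Let $a(y,y')$ be the resulting function $e(g\Phi_0)$, multiplied by smooth cutoffs to slightly larger balls. Its derivatives of order $N$ are $O_N(g^N)$. By Lemma~\ref{lem:line}, after undoing the mollification, the restriction of the kernel $a$ to any line has norm $O(g^{-c})$.

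By stationary phase, $k_\tau$ is a harmless factor times
\[
\int_{|\xi|=\tau}\chi_0(\xi/\tau)\,e(\xi\cdot\Delta y)\dd\xi .
\]
Here $\xi\in\R^n$, and $\chi_0$ is smooth, equal to $1$ near the directions of $\Delta y$ and to $0$ near their opposites. Split this integral smoothly into caps of radius $\tau^{1/4}$. After multiplication by $a$, each piece has its input and output frequencies within $O(\tau^{1/4})$ of its cap, up to an error $O_N(\tau^{-N})$, since $g\le\tau^{1/8}$. These neighborhoods have bounded overlap, so it suffices to bound one piece.

For the cap centered at $\xi_0$, the kernel is $a(y,y')e(\xi_0\cdot\Delta y)\kappa(\Delta y)$. Let $x_\perp$ denote the component of $x$ orthogonal to $\xi_0$. The cap has thickness $O(\tau^{-1/2})$, so for bounded $x$,
\[
|\kappa(x)|+\tau^{1/2}|\kappa(x)-\kappa(x_\perp)|\lesssim\tau^{\frac{n-1}4}\bigl(1+\tau^{1/4}|x_\perp|\bigr)^{-2n}.
\]
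Remove the modulation, replace $\kappa(\Delta y)$ by $\kappa(\Delta y_\perp)$, and replace $a(y,y')$ by $a(y,y'+\Delta y_\perp)$. By Schur's test the error is $O(g\tau^{-1/4})=O(1/g)$. What remains is an integral, against $\kappa(x_\perp)\dd x_\perp$, of translations followed by an operator that acts with kernel $a$ on each line parallel to $\xi_0$. Its norm is $O(g^{-c})$.
\end{proof}

\section{Submanifolds of codimension two}

We now prove Theorem~\ref{thm:main}. The manifold is a union of many Weierstrass graphs, each perturbed randomly at all small scales. Revealing the scales one at a time gives a martingale of measures, as in the theory of random fractals \cite{SS}. For a given $\lambda$, the coarse scales are controlled by \eqref{eq:bern}. The remaining scales are treated together by Proposition~\ref{prop:signs}.

The construction depends on a large integer $j_0$. We write $o(1)$ for quantities that tend to $0$ as $j_0\to\infty$, uniformly in $\lambda$.

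\subsection{The construction}

Write $x=(y,z)\in\T^n\times\T^2$, identify $\R^2$ with $\mathbb C$, and set
\[
P(y)=\sum_{i=1}^n3^ie(y_i),\qquad
\psi_0(y)=\sum_{k:\ b^k\ge2^{j_0}}b^{-k(1+\alpha)}P(b^ky),
\]
where $b$ is a large integer. On a line with direction $\omega$, the function $\theta\cdot\partial_\omega P$ is not constant. Indeed, its coefficient at the frequency $\max|\omega_i|$ is a nonzero multiple of a sum of distinct powers of $3$ with unimodular coefficients. By compactness, its oscillation on unit segments is bounded below.

On a segment of length $b^{-k}$, the $k$-th term of $\theta\cdot\partial_\omega\psi_0$ thus oscillates by $\gtrsim b^{-k\alpha}$. The other terms together oscillate by $O(b^{-k\alpha}(b^{-\alpha}+b^{\alpha-1}))$. Fix $b=b(d)$ large. Then $\psi_0$ is rough on all balls of diameter $2^{-j_0}$, with a constant depending only on $d$.

Let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$ in $\T^n$. For $Q\in\mathcal D_j$, let $\varphi_Q$ be a rescaled copy of a fixed smooth bump, equal to $1$ on $Q$ and supported in $2Q$. Divide $\T^2$ into $V=4^{j_0}$ dyadic squares $Z$. Take the following independent random variables:
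\begin{itemize}
\item $\zeta_Z$, uniform on the square concentric with $Z$ of side $(1-1/j_0)2^{-j_0}$;
\item $\xi_{Z,Q}\in\R^2$, with a fixed smooth density supported in the unit disc.
\end{itemize}
With $h_j=c_02^{-j(1+\alpha)}$, define
\[
\psi_Z=\zeta_Z+\psi_0+\sum_{j\ge j_0}h_j\sum_{Q\in\mathcal D_j}\xi_{Z,Q}\,\varphi_Q .
\]
The last sum has $C^{1,\alpha}$ norm $O(c_0)$. Fix $c_0=c_0(d)$ small. Then, for every outcome, $\psi_Z$ is $K$-rough on balls of diameter $2^{-j_0}$, with $K=K(d)$. Moreover $\|\nabla\psi_Z\|_\infty=o(1)$ and $|\psi_Z-\zeta_Z|\lesssim2^{-j_0(1+\alpha)}$. So $\psi_Z$ takes values in the interior of $Z$, and the $V$ graphs are disjoint.

Let $\Gamma$ be their union, and let $\mu$ be the average over $Z$ of the images of $\dd y$ under $y\mapsto(y,\psi_Z(y))$. The normalized surface measure of $\Gamma$ is $(1+o(1))\mu$. It therefore suffices to prove that, with probability $1-o(1)$,
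\begin{equation}\label{eq:goal}
\sup_\lambda\|\mu-\dd x\|_\lambda=o(1).
\end{equation}

For $j\ge j_0$, let $\mathcal F_j$ be generated by the $\zeta_Z$ and by the $\xi_{Z,Q}$ of levels less than $j$. Let $\mathcal F_{j_0-1}$ be trivial, and put $\mu_j=\EE(\mu\mid\mathcal F_j)$. The density of $\mu_{j_0-1}$ is at most $(1-1/j_0)^{-2}$, with equality outside coordinate slabs of total measure $O(1/j_0)$. By \eqref{eq:elem},
\begin{equation}\label{eq:start}
\|\mu_{j_0-1}-\dd x\|_\lambda\lesssim1/j_0 .
\end{equation}

A \emph{block of level $j\ge j_0$} is a set $T=Q\times Z$ with $Q\in\mathcal D_j$. It has mass $V^{-1}2^{-jn}$. On $T$, the measure $\mu_j$ is supported within $O(h_j)$ of a Lipschitz graph. Integrating first in $\xi_{Z,Q}$ shows that its density on $T$ is $O(V^{-1}h_j^{-2})$, with Lipschitz constant $O(h_j^{-3})$.

We sort the blocks of level $j$ into $4^n$ \emph{families}, according to the position of $Q$ modulo $4$ in each coordinate. Given $\mathcal F_j$, the measure $\one_T\mu$ depends only on the $\xi_{Z,Q'}$ with $Q'\subset3Q$. So within one family the measures $\one_T\mu$ are conditionally independent, and so are the measures $\one_T\mu_{j+1}$.

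Finally, let $J=J(\lambda)$ be the least integer $J\ge10j_0$ such that $\lambda2^{-J}\le w^{2.05}$.

\subsection{The coarse scales}

\begin{lemma}\label{lem:block}
If $j_0\le j\le J(\lambda)$ and $T$ is a block of level $j$, then $\|\one_T\mu_j\|_\lambda\lesssim2^{-\alpha j/20}$ for every outcome.
\end{lemma}

\begin{proof}
Put $\tau=\lambda2^{-j}$. Cover the support of $\one_T\mu_j$ by $O(2^{\alpha nj})$ balls of radius $h_j$. By \eqref{eq:elem} and Lemma~\ref{lem:cap},
\[
\|\one_T\mu_j\|_\lambda\lesssim V^{-1}2^{\alpha nj}\min\{1,\ 2^{\alpha j}/\tau+2^{-\gamma j}\}.
\]
This suffices if $j\le10j_0$, since then $V\ge2^{j/5}$. It also suffices if $\tau\ge2^{\alpha dj}$.

In the remaining case, $w^{2.05}/2\le\tau\le2^{\alpha dj}$. The support then has diameter less than $\lambda^{-1/2}$, and Lemma~\ref{lem:kernel}(1) applies. We combine it with the Agmon--H\"ormander estimate \cite{AH}, $\int_{B_R}|\widehat{f\sigma}|^2\lesssim R\|f\|_{L^2(\sigma)}^2$, to get
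\[
\|\one_T\mu_j\|_\lambda\lesssim\frac{2^{-j}}{\lambda h_j^2}+\lambda^{-1/4}\tau^n\lesssim\frac{w^2}\tau+\lambda^{-1/8}\lesssim w^{-0.05}\lesssim2^{-\alpha j/20}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coarse}
With probability $1-o(1)$, for all $\lambda$ and all blocks $S$ of level at most $J(\lambda)$,
\[
\|\mu_J-\dd x\|_\lambda=o(1),\qquad\|\one_S\mu_J\|_\lambda=o(1).
\]
\end{lemma}

\begin{proof}
Let $j\ge j_0$, and let $S$ be either $\T^d$ or a block of level less than $j$. Put $\nu=\one_S(\mu_j-\mu_{j-1})$. We show that, with probability at least $1-e^{-j}$,
\begin{equation}\label{eq:incr}
\|\nu\|_\lambda\lesssim j^22^{-\alpha j/40}\|\mu_{j-1}\|_\lambda
\qquad\text{for all such $S$ and all $\lambda$ with }J(\lambda)\ge j .
\end{equation}
Together with \eqref{eq:start}, the case $S=\T^d$ gives $\|\mu_j\|_\lambda\le2$ for $j\le J$, by induction. Summing \eqref{eq:incr} over $j$ then gives the first assertion. It also gives the second, starting from Lemma~\ref{lem:block} at the level of $S$.

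We first reduce to finitely many frequency sets. Let $F_R$ be the product Fej\'er kernel of order $R=2^{7j}$. The density of $\nu$ is $O(2^{4j})$, and it is $O(2^{4j})$-Lipschitz on each dyadic cube of side $2^{-j}$. Hence
\[
|\nu-\nu*F_R|(x)\lesssim2^{4j}\Bigl(\frac{\log R}R+\sum_{i=1}^d\min\Bigl\{1,\frac1{R\dist(x_i,2^{-j}\Z)}\Bigr\}\Bigr),
\]
and $\|\nu-\nu*F_R\|_\lambda\lesssim2^{-j}$ by \eqref{eq:elem}. Let $A$ run over the lattice translates of $\{1,\dots,R\}^d$, and let $u_A$ be the part of $u$ with spectrum in $A$. Then
\[
\int|u|^2\dd(\nu*F_R)=R^{-d}\sum_A\int|u_A|^2\dd\nu,
\qquad\text{so}\qquad
\|\nu*F_R\|_\lambda\le\sup_A\|\nu\|_{\mathcal S_\lambda\cap A}.
\]
Up to translation there are at most $(R^d+1)^{d+1}$ sets $\Omega=\mathcal S_\lambda\cap A$, as $\lambda$ and $A$ vary. Indeed, the lifts $(k,|k|^2)$ of the points of $\Omega$ span an affine space of dimension at most $d$, and $\Omega$ consists of all $k\in A$ whose lift lies in this space.

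Fix such an $\Omega$, coming from some $\lambda$ with $J(\lambda)\ge j$, and condition on $\mathcal F_{j-1}$. If $j>j_0$, apply \eqref{eq:bern} to the quadratic forms $\int_T|u|^2\dd\mu_j$ on functions with spectrum in $\Omega$, where $T\subset S$ runs over one family of blocks of level $j-1$. By Lemma~\ref{lem:block} we may take $L\lesssim2^{-\alpha j/20}$. If $j=j_0$, use the sets $T=\T^n\times Z$ instead. The density of $\mu_{j_0}$ is $O(2^{2\alpha j_0})$, so \eqref{eq:elem} gives $L\lesssim2^{-j_0/2}$.

With $t=j^2$, the failure probability is at most $2R^de^{-j^2}$. There are $2^{O(j)}$ choices of $\Omega$, $S$ and the family. A union bound proves \eqref{eq:incr}.
\end{proof}

\subsection{Rational resonances}

The kernel $K_\lambda$ can also be large near rational points other than $0$. We show that few parts of $\Gamma$ interact in this way.

Suppose that $J(\lambda)>10j_0$, so that $\lambda>2^{10j_0}$. Put $H=w^{10d}$, and define $j'$ by $H\le\lambda2^{-j'}<2H$. Then $j_0<j'<J$. For a block $S=Q\times Z$ of level $j'$, let $x_S$ be the point over the center of $Q$ on the graph of $\psi_Z$, with the random terms of level at least $J$ omitted. It is $\mathcal F_J$-measurable, and $\Gamma\cap S$ lies within $O(2^{-j'})$ of it.

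Call $S,S'$ \emph{resonant} if $|x_S-x_{S'}-\ell/q|\le C_12^{-j'}$ for some $\ell\in\Z^d$ and $1\le q\le H$. By Lemma~\ref{lem:kernel}(2), we can fix $C_1$ so that
\begin{equation}\label{eq:nonres}
|K_\lambda(x-x')|\lesssim\lambda^nH^{-1/2}
\qquad\text{for }x\in\Gamma\cap S,\ x'\in\Gamma\cap S',\quad S,S'\text{ not resonant}.
\end{equation}

\begin{lemma}\label{lem:res}
With probability $1-o(1)$, for all $\lambda$ with $J(\lambda)>10j_0$, each block of level $j'$ is resonant with $O(1)$ blocks.
\end{lemma}

\begin{proof}
Given a block $S_0$ and a rational point of $\T^d$, there is a deterministic list of $O(1)$ blocks that can resonate with $S_0$ through this point. So if $S_0$ has too many partners, there are $k=5d$ distinct nonzero points $r_i\in\T^d$ with denominators at most $H$, and blocks $S_i$, such that
\begin{equation}\label{eq:coinc}
x_{S_i}=x_{S_0}+r_i+O(2^{-j'}),\qquad1\le i\le k .
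\end{equation}
There are at most $\lambda^d(CH^{d+1})^k\le\lambda^{d+k/10}$ choices of these data. The points $0,r_1,\dots,r_k$ are $H^{-2}$-separated. Since the graphs are Lipschitz, \eqref{eq:coinc} is possible only if any two of $S_0,\dots,S_k$ with the same square $Z$ have bases at distance $\gtrsim H^{-2}$.

Put $j=\lceil J/2\rceil$. Then $j\ge j_0$, $2^{-j}\ll H^{-2}$ and $h_j\ge\lambda^{-0.6}$. For each $i\ge1$, there is a variable $\xi_{Z,Q}$ of level $j$ that shifts $x_{S_i}$ by $(0,h_j\xi_{Z,Q})$ and does not affect the other $k$ points. Condition on everything except these $k$ variables. The probability of \eqref{eq:coinc} is then at most $(C2^{-j'}/h_j)^{2k}\le\lambda^{-k/2}$.

The failure probability for $\lambda$ is thus at most $\lambda^{-d}$. Its sum over $\lambda\in\sqrt\NN$, $\lambda>2^{10j_0}$, is $o(1)$.
\end{proof}

\subsection{The fine scales}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
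By Lemma~\ref{lem:coarse}, to obtain \eqref{eq:goal} it remains to show that $\|\mu-\mu_J\|_\lambda=o(1)$ for all $\lambda$, with probability $1-o(1)$.

Suppose first that $J=10j_0$. Then $\lambda\le2^{11j_0}$, and a block $T$ of level $J$ satisfies
\[
\|\one_T\mu\|_\lambda\le N_d(\lambda)\mu(T)\lesssim V^{-1}w^{3n}\le2^{-j_0}.
\]
Apply \eqref{eq:bern} with $t=j_0^2$ to each family, conditionally on $\mathcal F_J$. A union bound over these $\lambda$ settles this case.

Now fix $\lambda$ with $J>10j_0$, and put $p=2d\log\lambda$. For this $\lambda, the conclusions of Lemmas~\ref{lem:coarse} and~\ref{lem:res} are $\mathcal F_J$-measurable. We condition on $\mathcal F_J$ and assume that they hold. Put $\beta=[\,\|\mu\|_\lambda]_p$, so that $1\le\beta<\infty$.

Let $S$ be a union of blocks $T$ of level $J$. The space $\mathcal K=\bigoplus_{T\subset S}\one_TE_\lambda\subset L^2(\mu)$ has dimension at most $e^p$. Let $G$ be the operator on $\mathcal K$ with kernel $K_\lambda(x-x')$. Then $G=RR^*$, where $R:E_\lambda\to\mathcal K$ is restriction to $S$. Therefore
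\[
\Bigl\|\sum_{T\subset S}\varepsilon_T\one_T\mu\Bigr\|_\lambda=\|R^*\mathcal ER\|=\|G^{1/2}\mathcal EG^{1/2}\| .
\]
Suppose that, for every outcome, $G=G_1+G_2$ as in Proposition~\ref{prop:signs}, with $\|G_1\|\lesssim\|\mu\|_\lambda$. Symmetrize within each family, and restore the other families by Jensen's inequality. The proposition and H\"older's inequality then give
\begin{equation}\label{eq:master}
\bigl[\,\|\one_S(\mu-\mu_J)\|_\lambda\bigr]_p\lesssim[G_1]_p^{1/10}\beta^{9/10}.
\end{equation}
We apply this twice. Note that $w^{-0.1}\le e^{-\sqrt p}$, because $\lambda$ is large.

\smallskip\noindent\textbf{A block $S$ of level $j'$.}
By Lemma~\ref{lem:kernel}(1), $G$ equals $V^{-1}\lambda^{-n}N_d(\lambda)$ times the operator $\mathcal T$ of Proposition~\ref{prop:euclid}, up to an error of Hilbert--Schmidt norm $O(V^{-1}\lambda^{-1/4}H^n)=O(V^{-1}\lambda^{-1/8})$. Divide the base of $S$ into dyadic cubes of side $\sim w^{2.2}/\lambda$. Let $G_1$ be the part of $G$ joining equal or adjacent cubes.

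Proposition~\ref{prop:euclid}(1) and the positivity of $G$ give $\|G_1\|\lesssim1/V$. Proposition~\ref{prop:euclid}(2) shows that the blocks of $G_2=G-G_1$ have norm $O(w^{-0.15})$. So the left side of \eqref{eq:master} is $o(1)\beta$. There are at most $e^p$ blocks $S$, and Lemma~\ref{lem:coarse} bounds $\one_S\mu_J$. Hence
\begin{equation}\label{eq:local}
\Bigl[\max_S\|\one_S\mu\|_\lambda\Bigr]_p=o(1)\beta .
\end{equation}

\noindent\textbf{The whole torus.}
Now let $G_1$ be the part of $G$ joining resonant blocks of level $j'$. By Lemma~\ref{lem:res} and the positivity of $G$, we have $\|G_1\|\lesssim\max_S\|\one_S\mu\|_\lambda$. By \eqref{eq:nonres}, the blocks of $G_2=G-G_1$ have norm
\[
\lesssim\lambda^nH^{-1/2}2^{-Jn}\le w^{2.05n-5d}.
\]
Thus \eqref{eq:master} and \eqref{eq:local} give $[\,\|\mu-\mu_J\|_\lambda]_p=o(1)\beta$.

Since $\|\mu_J\|_\lambda\le2$, it follows that $\beta\le2+o(1)\beta$, and so $\beta\le3$. By Markov's inequality, $\|\mu-\mu_J\|_\lambda=o(1)$ outside an event of conditional probability $e^{-p}=\lambda^{-2d}$. These probabilities add up to $o(1)$, which completes the proof.
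\end{proof}

\section{Pointwise Fourier decay}

We prove Theorem~\ref{thm:fourier}. The counterexample rests on the following lemma, in which $\|f\|_*=\sup_k(1+|k|)^\beta|\widehat f_k|$.

\begin{lemma}\label{lem:kill}
Let $d\ge5$, $0<\beta<d/2$ and $\eta>0$. For all large $\lambda$, there are $u\in E_\lambda$ with $\|u\|_{L^2}=1$ and a trigonometric polynomial $W\ge0$ such that
\[
\|W-1\|_*\le\eta,\qquad\int|u|^2W\dd x\le5\eta .
\]
\end{lemma}

\begin{proof}
Let $v\in E_\lambda$ be the real centered Gaussian field with covariance $\varrho=K_\lambda/N_d(\lambda)$. Choose an even polynomial $F\ge0$, independent of $\lambda$, with
\[
\EE F(v(0))=1,\qquad\EE\,v(0)^2F(v(0))\le\eta .
\]
To find it, approximate the indicator of a short interval around $0$ by a polynomial in $L^2((1+t^2)e^{-t^2/2}\dd t)$, then square, symmetrize and normalize.

Fix $\delta>0$ with $2\delta<d/2-\beta$. Constants may now depend on $F$ and $\delta$. The field $f=F(v)-1$ is stationary, with frequencies $O(\lambda)$. The Hermite expansion of $F-1$ starts in degree at least $2$, so the covariance of $f$ is $O(\varrho^2)$. The Fourier coefficients of this covariance are $a_k=\EE|\widehat f_k|^2$.

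Bourgain and Demeter \cite[Theorem 2.7]{BD} proved that
\[
\|u\|_{L^q}\lesssim_\epsilon\lambda^{\frac{d-2}2-\frac dq+\epsilon}\|u\|_{L^2},\qquad u\in E_\lambda,\quad d\ge4,\quad q\ge\frac{2(d-1)}{d-3}.
\]
For $d\ge5$ we may take $q=4$ and $u=K_\lambda$. This gives $\sum a_k^2\lesssim\int\varrho^4\lesssim\lambda^{-d+\delta}$.

Write $f=f_1+f_2$, where $f_2$ collects the frequencies with $a_k>\lambda^{-d+2\delta}$. Both parts are real, and $\EE|f_2(x)|^2\lesssim\lambda^{-\delta}$. The variables $\widehat f_k$ and $f_2(x)$ are Gaussian polynomials of bounded degree, so all their moments are comparable. Use a high moment $q$, together with $\|f_2\|_{L^\infty}\lesssim\lambda^{d/q}\|f_2\|_{L^q}$. With probability tending to $1$,
\[
\sup_k|(\widehat{f_1})_k|\le\lambda^{-d/2+2\delta},\qquad\|f_2\|_{L^\infty}\le\lambda^{-\delta/4},\qquad\|v\|_{L^2}^2\ge\tfrac12 ,
\]
the last by the law of large numbers. With probability at least $1/2$, we also have $\int v^2F(v)\le2\eta$.

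For such an outcome, put $u=v/\|v\|_{L^2}$ and $W=1+f_1+\lambda^{-\delta/4}$. Then $F(v)\le W\le F(v)+2\lambda^{-\delta/4}$, and both estimates hold for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
\textbf{The trace inequality.} If $\mu\in\mathcal P_{d-2}$, Schur's test and Lemma~\ref{lem:cap} give
\[
\|\mu\|_\lambda\lesssim_\mu1+\sum_{1\le2^j\le2\lambda}2^{j(2-d)}N_d(\lambda,2^{j+1})\lesssim1+\sum_{1\le2^j\le2\lambda}\bigl(2^j/\lambda+2^{-\gamma j}\bigr)\lesssim1 .
\]
Failure for $\beta<d-2$ is shown in \cite[Remark 7.3]{BGSZ}, using a density with a singularity $|x|^{-2-\epsilon}$.

\smallskip\noindent\textbf{Observability for $\beta>d/2$.} Here $\dd\mu=f\dd x$ with $f\in H^s$ for some $s\in(0,1)$. The function $g=\min\{f,1\}$ is nonzero and also lies in $H^s$. With $q=(d+1)/2$ we have $|g(x)-g(y)|^q\le|g(x)-g(y)|^2$, so $g\in W^{2s/q,q}$. By the Sobolev criterion \cite[Theorem 1.5]{BGSZ} recalled in the introduction, observability holds for $g\dd x$. It then holds for $\mu\ge g\dd x$.

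\smallskip\noindent\textbf{Failure for $\beta<d/2$.} Multiplication by a fixed trigonometric polynomial is bounded for $\|\cdot\|_*$. Start from $f_0=1$ and set $f_m=f_{m-1}W_m$, where $(u_m,W_m)$ is given by Lemma~\ref{lem:kill}. Choose $\eta$ at each step so small that
\[
\|f_m-f_{m-1}\|_*\le4^{-m},\qquad\int|u_m|^2f_m\le4^{-m},\qquad\Bigl|\int|u_i|^2(f_m-f_{m-1})\Bigr|\le4^{-m}\quad(i<m).
\]
The measures $f_m\dd x$ converge weakly to a positive measure of mass between $2/3$ and $4/3$. Its normalization $\mu$ lies in $\mathcal P_\beta$, and $\int|u_m|^2\dd\mu\to0$.
\end{proof}

\end{document}
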